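\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\aest}{\mathbf{A}}
\newcommand{\best}{\mathbf{B}}
\newcommand{\algB}{\mathcal{B}}
\newcommand{\csp}{\operatorname{CSP}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\title{A short proof that CD(4) has bounded width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Carvalho, Dalmau,
Markovi\'c and Mar\'oti that every finite algebra in CD(4) has bounded width.
The proof works for J\'onsson sequences of any length and gives width $(2,k)$,
where $k\geq 3$ bounds the arities of the constraints. It simplifies the
approach of Barto and Kozik by replacing its connectivity theorem with a single
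induction along the J\'onsson terms.
\end{abstract}

\maketitle

\section{Introduction}

The constraint satisfaction problem $\csp(\best)$ of a finite relational
structure $\best$ asks whether a given structure admits a homomorphism to
$\best$. Its complexity is governed by the operations that preserve the
relations of $\best$ \cite{BJK}, and this link with universal algebra led
Bulatov \cite{Bulatov} and Zhuk \cite{Zhuk} to their proofs of the dichotomy
conjectured by Feder and Vardi \cite{FV}.

The most basic way to attack $\csp(\best)$ is to check local consistency, and
$\best$ has bounded width when this check always gives the right answer. Larose
and Z\'adori \cite{LZ} conjectured an algebraic description of such structures,
for which congruence distributive algebras were a natural test case. Bounded
width was established for near-unanimity operations in \cite{FV}, for CD(3) by
Kiss and Valeriote \cite{KV}, and for CD(4) by Carvalho, Dalmau, Markovi\'c and
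Mar\'oti \cite{CDMM}. The last proof iterates the J\'onsson terms, analyses
subdirect products with a simple factor, and alternates between two reductions.
Barto and Kozik then settled the whole congruence distributive case \cite{BKcd}
and the conjecture itself \cite{BKsd}. Weaker forms of consistency were later
shown to suffice \cite{Collapse,Kozik}; see \cite{Bodirsky,Brady} for recent
expositions.

The work closest to ours is \cite{BKcd}, and the outline of our proof is due to
Barto and Kozik. One keeps a winning strategy fixed, takes a consistent family
of J\'onsson ideals inside it, and shrinks the family using a terminal class of
its subsets. The difficulty is to show that the subsets in this class fit
together. The known route is a connectivity theorem, by which directed paths in
the larger instance can be replaced with directed paths inside the ideals; see
\cite{BKcd}, and \cite{BartoNU}, \cite[Theorem 2.1]{KKMM} and \cite{Brady} for
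later forms.

In this paper we bypass that theorem. We show directly that a set which is
mapped onto itself by a suitable relation is a union of equivalence classes
(Lemma~\ref{le:saturated}). The argument is a variant of the familiar zigzag
through the elements $p_i(a,a,b)$ and $p_i(a,b,b)$, which appears for instance
at the end of the finite-case proof of \cite[Theorem 2.1]{KKMM}. We let the
outer arguments move backwards as the induction proceeds. As a result, the lemma
needs no loops or cycles, no powers of relations, no extremal counterexample and
no directed J\'onsson terms. Its conclusion also handles constraints of every
arity at once, so we never pass to an auxiliary binary instance. The theorem we
obtain is known, and our contribution is the proof. It uses no congruence theory
and none of the results cited above.

\section{Preliminaries}

\subsection{Constraint satisfaction problems and bounded width}

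Structures are finite and have finite vocabularies, and $A$, $B$ denote the
universes of $\aest$, $\best$. A \emph{partial homomorphism} from $\aest$ to
$\best$ is a homomorphism to $\best$ from an induced substructure of $\aest$,
possibly empty. We use the same notion of width as \cite{CDMM}.

\begin{definition}
Let $0\leq j<k$. A \emph{$(j,k)$-strategy} for $\aest$ and $\best$ is a nonempty
set $H$ of partial homomorphisms from $\aest$ to $\best$ such that
\begin{itemize}
\item every restriction of a member of $H$ belongs to $H$;
\item if $f\in H$, $|\dom f|\leq j$, and $\dom f\subseteq I\subseteq A$ with
$|I|\leq k$, then $f$ extends to a member of $H$ with domain $I$.
\end{itemize}
The structure $\best$ has \emph{width $(j,k)$} if every $\aest$ for which such a
strategy exists has a homomorphism to $\best$. It has \emph{bounded width} if it
has width $(j,k)$ for some $j$ and $k$.
\end{definition}

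\subsection{Congruence distributive algebras}

Ternary term operations $p_0,\dots,p_n$ of an algebra $\algB$ are
\emph{J\'onsson terms} if they satisfy
\begin{align}
&p_0(x,y,z)\approx x,\qquad p_n(x,y,z)\approx z, \tag{J1}\\
&p_i(x,y,x)\approx x\quad\text{for all } i, \tag{J2}\\
&\begin{aligned}
p_i(x,x,y)&\approx p_{i+1}(x,x,y)\quad\text{for even } i<n,\\
p_i(x,y,y)&\approx p_{i+1}(x,y,y)\quad\text{for odd } i<n.
\end{aligned}\tag{J3}
\end{align}
Such terms exist exactly when $\algB$ generates a congruence distributive
variety \cite{Jonsson}. The algebra is in CD($n$) if its basic operations are
$p_1,\dots,p_{n-1}$. Operations act on tuples and mappings coordinatewise, and
$\Inv(\algB)$ is the set of relations on $B$ preserved by the operations of
$\algB$. A finite algebra $\algB$ has \emph{bounded width} if every structure on
$B$ with relations in $\Inv(\algB)$ does.

\section{Main Theorem}

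\begin{theorem}\label{the:main}
Let $\algB$ be a finite algebra with J\'onsson terms, let $\best$ be a structure
on $B$ with relations in $\Inv(\algB)$, and let $k\geq 3$ be at least the arity
of each relation of $\best$. Then $\best$ has width $(2,k)$. In particular,
every finite algebra in CD(4) has bounded width.
\end{theorem}

Since a $(k-1,k)$-strategy is a $(2,k)$-strategy, this includes the bound
$(k-1,k)$ obtained in \cite{CDMM}. We fix $\algB$, its J\'onsson terms
$p_0,\dots,p_n$, the structure $\best$ and the number $k$ for the rest of the
paper. Section~\ref{sec:relations} contains the algebraic part of the proof and
Section~\ref{sec:proof} the combinatorial part.

\section{The structure of relations}\label{sec:relations}

Binary relations are composed from left to right. For a set $S$ and a binary
relation $E$ we put
$S\circ E=\{b : (a,b)\in E \text{ for some } a\in S\}$.

\begin{definition}
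An \emph{ideal} of a relation $R$ on $B$ is a nonempty set $E\subseteq R$ such
that $p_i(e,r,e')\in E$ for all $e,e'\in E$, all $r\in R$ and all $i$.
\end{definition}

These are the J\'onsson ideals mentioned in the Introduction.

\begin{observation}\label{ob:ideals}
\leavevmode
\begin{enumerate}
\item Every one-element subset of a relation is an ideal of it.
\item A projection of an ideal of $R$ is an ideal of the same projection of $R$.
\item Let $R$ be unary or binary and let $R'$ be binary. If $E$ and $E'$ are
ideals of $R$ and $R'$, and $E\circ E'\neq\emptyset$, then $E\circ E'$ is an
ideal of $R\circ R'$.
\end{enumerate}
\end{observation}

\begin{proof}
Statement (1) is (J2). For (2), lift the three arguments of $p_i$ to $E$, $R$
and $E$, apply $p_i$, and project. For (3), let
$(a_1,c_1),(a_3,c_3)\in E\circ E'$ and $(a_2,c_2)\in R\circ R'$, and let
$b_1,b_2,b_3$ be intermediate elements witnessing this. Then
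$(p_i(\bar a),p_i(\bar b))\in E$ and $(p_i(\bar b),p_i(\bar c))\in E'$, as
required. If $R$ is unary, omit the $a$'s.
\end{proof}

The next lemma is the only place where (J1) and (J3) are used.

\begin{lemma}\label{le:saturated}
Let $\theta$ be an equivalence relation on a subset of $B$, and let $E$ be an
ideal of $\theta$ whose two projections are the same set $D$. Suppose that
$S\subseteq D$ and $S\circ E=S$. If $s\in S$, $d\in D$ and $(s,d)\in\theta$,
then $d\in S$.
\end{lemma}

\begin{proof}
Call a triple in $S\times D\times D$ \emph{close} if its entries lie in one
$\theta$-class. We show by induction on $i$ that $p_i(s,c,d)\in S$ for every
close triple $(s,c,d)$. By (J1), this is trivial for $i=0$, and for $i=n$ it
gives the lemma on taking $c=s$.

Assume the claim for some $i<n$, and let $(s,c,d)$ be close. Choose $s'\in S$
and $d'\in D$ with $(s',s),(d',d)\in E$. Put $c'=s'$ if $i$ is even and $c'=d'$
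if $i$ is odd. As $E\subseteq\theta$, all six elements lie in one
$\theta$-class. Thus $(s',c',d')$ is close, and by (J3)
\[
p_{i+1}(s',c',d')=p_i(s',c',d')\in S .
\]
Also $(c',c)\in\theta$ and $E$ is an ideal of $\theta$, so
\[
\bigl(p_{i+1}(s',c',d'),\;p_{i+1}(s,c,d)\bigr)\in E .
\]
Hence $p_{i+1}(s,c,d)\in S\circ E=S$.
\end{proof}

\section{Proof of Theorem~\ref{the:main}}\label{sec:proof}

Suppose that there is a $(2,k)$-strategy for $\aest$ and $\best$. The union $H$
of all such strategies is again one. For each $i$, the mappings $p_i(f,g,h)$,
where $f,g,h\in H$ have a common domain, also form a strategy: they are partial
homomorphisms, and we can restrict or extend $f$, $g$ and $h$ separately.
Therefore the set $H_I$ of members of $H$ with domain $I$ is closed under every
$p_i$. The strategy $H$ stays fixed from now on.

For $x,y\in A$, not necessarily distinct, put
\[
H_x=\{f(x): f\in H_{\{x\}}\},\qquad
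H_{xy}=\{(f(x),f(y)): f\in H_{\{x,y\}}\}.
\]
Whenever $x,y\in I$ and $|I|\leq k$, these are the projections of $H_I$. They
are nonempty because the empty mapping lies in $H$. Taking $I=\{x,y,z\}$ we get
\begin{equation}\label{eq:triangle}
H_{xz}\subseteq H_{xy}\circ H_{yz}.
\end{equation}
For a word $u=x_0x_1\dots x_m$ over $A$ with $m\geq1$, let
\[
F_u=H_{x_0x_1}\circ\dots\circ H_{x_{m-1}x_m}.
\]
We say that $v$ \emph{refines} $u$ if it is obtained by inserting letters
between those of $u$. In that case $F_u\subseteq F_v$ by \eqref{eq:triangle}.
The word $u$ is \emph{closed at $x$} if $x_0=x_m=x$. The following is a form of
a standard fact about patterns in consistent instances (compare \cite{BKsd}).

\begin{lemma}\label{le:word}
Let $x\in W\subseteq A$. Among the relations $F_u$, where $u$ is a word over $W$
closed at $x$, there is one that contains all the others. It is an equivalence
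relation on $H_x$.
\end{lemma}

\begin{proof}
Each such word refines $xx$, so each of these relations is reflexive on $H_x$.
The family is also closed under composition and converse. Let $\theta$ be a
member of largest size. For any member $F$, the member $\theta\circ F$ contains
both $\theta$ and $F$, so $F\subseteq\theta\circ F=\theta$. Taking $F=\theta$
and $F=\theta^{-1}$ shows that $\theta$ is transitive and symmetric.
\end{proof}

\begin{definition}
A \emph{system} is a family $C=(C_x)_{x\in A}$, with $C_x$ an ideal of $H_x$,
such that for every $I\subseteq A$ with $|I|\leq k$ the set
\[
C_I=\{f\in H_I : f(z)\in C_z \text{ for all } z\in I\}
\]
projects onto $C_x$ for each $x\in I$. For such $I$ and $x,y\in I$, we call
\[
E^I_{xy}=\{(f(x),f(y)): f\in C_I\}
\]
a \emph{link} from $x$ to $y$.
\end{definition}

For example, $(H_x)_{x\in A}$ is a system. In any system, $C_I$ is an ideal of
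$H_I$, because $H_I$ is closed under the $p_i$ and each $C_z$ is an ideal of
$H_z$. So a link from $x$ to $y$ is an ideal of $H_{xy}$, and its projections
are $C_x$ and $C_y$.

Let $C$ be a system in which some $C_x$ has more than one element. We shall find
a smaller system. Consider the finite digraph whose vertices are the pairs
$(x,S)$, where $S$ is an ideal of $H_x$ and $S\subsetneq C_x$, with an arc
$(x,S)\to(y,T)$ whenever $T=S\circ E$ for some link $E$ from $x$ to $y$. It has
a vertex by Observation~\ref{ob:ideals}(1), and the links $E^{\{x\}}_{xx}$ put a
loop on every vertex. Choose a strong component $K$ that no arc leaves, and let
$W$ be the set of first coordinates of its vertices.

If $(x,S)\in K$ and $E$ is a link from $x$ to $y$, then $S\circ E$ is a nonempty
subset of $C_y$. By Observation~\ref{ob:ideals}(3) it is an ideal of
$H_x\circ H_{xy}=H_y$. Therefore
\begin{equation}\label{eq:terminal}
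S\circ E=C_y\qquad\text{or}\qquad (y,S\circ E)\in K .
\end{equation}

\begin{lemma}\label{le:fit}
Let $(x,S),(y,T)\in K$ and $(a,b)\in H_{xy}$. If $a\in C_x$ and $b\in T$, then
$a\in S$.
\end{lemma}

\begin{proof}
Let $\theta=F_u$ be the equivalence relation given by Lemma~\ref{le:word} for
$x$ and $W$. As $K$ is strongly connected and has loops, it contains a closed
walk at $(x,S)$ whose word $v$ of first coordinates refines $u$. Then
$\theta\subseteq F_v$, so $F_v=\theta$. Let $E$ be the composition of the links
along this walk. Both projections of $E$ are $C_x$, and $S\circ E=S$. By
Observation~\ref{ob:ideals}(3), $E$ is an ideal of $F_v=\theta$. So by
Lemma~\ref{le:saturated} it suffices to find $s\in S$ with $(s,a)\in\theta$.

Take a walk of positive length in $K$ from $(x,S)$ to $(y,T)$, and let $w$ be
its word of first coordinates. The composition of its links maps $S$ onto $T$
and is contained in $F_w$, so $(s,b)\in F_w$ for some $s\in S$. Since
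$(b,a)\in H_{yx}$, we have $(s,a)\in F_{wx}\subseteq\theta$.
\end{proof}

Applying the lemma with $x=y$ and $a=b$, we see that for each $x\in W$ there is
exactly one set $S_x$ with $(x,S_x)\in K$. Put $C'_x=S_x$ for $x\in W$, and
$C'_x=C_x$ for $x\notin W$.

\begin{lemma}\label{le:smaller}
$C'$ is a system, and $\sum_x|C'_x|<\sum_x|C_x|$.
\end{lemma}

\begin{proof}
Each $C'_x$ is an ideal of $H_x$, and the inequality holds because
$W\neq\emptyset$. Let $|I|\leq k$, $y\in I$ and $b\in C'_y$. We need
$f\in C'_I$ with $f(y)=b$. If $I\cap W=\emptyset$, then $C'_I=C_I$ and we are
done.

Otherwise pick $x\in I\cap W$. By \eqref{eq:terminal}, the set
$S_x\circ E^I_{xy}$ is either $C_y$ or $S_y$, and in both cases it contains $b$.
So there is $f\in C_I$ with $f(x)\in S_x$ and $f(y)=b$. For every
$z\in I\cap W$ we have $(f(z),f(x))\in H_{zx}$ and $f(z)\in C_z$, so
Lemma~\ref{le:fit} gives $f(z)\in S_z$. Thus $f\in C'_I$.
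\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
Choose a system $C$ with $\sum_x|C_x|$ least. By Lemma~\ref{le:smaller}, each
$C_x$ has a single element, say $h(x)$. If $|I|\leq k$, then $C_I$ is nonempty,
so the restriction of $h$ to $I$ lies in $H$ and is a partial homomorphism. The
entries of any tuple in a relation of $\aest$ form such a set $I$. Hence $h$ is
a homomorphism from $\aest$ to $\best$.
\end{proof}

\end{document}
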